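\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[all]{xy}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Op}{\mathsf{Operad}}
\newcommand{\OpC}{\mathsf{Operad}^{\fC}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\uc}{\underline{c}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Left properness and rectification of colored operads}
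\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hackney, Robertson and Yau proved that, over a nice monoidal model category, weak equivalences between $\Sigma$-cofibrant colored operads are preserved by pushouts along cofibrations. We determine all the weak equivalences with this property, and we allow the colors to vary. They are exactly the ones that survive the attachment of cells in arity zero and, when coproducts reflect weak equivalences, exactly the ones that induce a Quillen equivalence on algebras. We also make the criterion explicit for simplicial operads, decide when operads are left proper, and give two examples showing that the hypotheses of the second characterization cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

An operad is mostly studied for the sake of its algebras, and a weak equivalence of operads can misbehave in two familiar ways. It may fail to admit \textbf{rectification}, ie to induce a Quillen equivalence between categories of algebras. It may also cease to be a weak equivalence after a pushout along a cofibration, so that operads are not \textbf{left proper}. The map from a simplicial $E_\infty$-operad to the commutative operad fails in both ways; the second failure is an example of Dwyer \cite[Section 4]{hry}. Neither failure occurs between $\Sigma$-cofibrant operads. For pushouts this is the main theorem of Hackney, Robertson and Yau \cite[Theorem 3.1.10]{hry}, which concerns a fixed set of colors and what they call a nice monoidal model category $\M$.

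The purpose of this paper is to show that the two failures are the same. Let $f$ be a weak equivalence between \emph{arbitrary} $\fC$-colored operads in a nice monoidal model category. Our main result (Theorem \ref{main}) says that $f$ is preserved by all pushouts along cofibrations if and only if it is preserved by attaching cells in arity zero. Suppose also that coproducts in $\M$ reflect weak equivalences, as they do in simplicial sets and in every pointed category. Then \emph{$f$ is preserved by all pushouts along cofibrations if and only if it admits rectification}. The theorem allows both $f$ and the cofibrations to change the colors, so it covers Dwyer--Kan equivalences. Its second half also holds over base categories that are not nice, such as symmetric spectra, under a flatness condition on the operads. Section \ref{sec:counter} shows that neither flatness nor the condition on coproducts can be omitted.

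Since the criterion is necessary as well as sufficient, it identifies the largest class of operads, containing the cofibrant ones, relative to which left properness holds (Corollary \ref{largest}). For simplicial operads it can be checked entry by entry: $f$ is preserved if and only if it is a weak equivalence on the strict orbits of all Young subgroups (Theorem \ref{young}). We also characterize the base categories, with cofibrant unit and mild smallness properties, over which colored operads are left proper (Theorem \ref{proper}). For nice $\M$, the condition is that orbits under finite groups preserve weak equivalences.

The usual approach to such questions filters a pushout of operads by trees, which requires homotopical control of quotients by automorphism groups. We study the algebras over the pushout instead. They form a pullback of categories, and homotopy transfer shows that rectification is inherited by cobase change (Proposition \ref{cobase}). The entries of the pushout are then read off from its free algebras.

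\medskip
\noindent\textbf{Related Work}
Left properness relative to $\Sigma$-cofibrant operads goes back to Spitzweck \cite{spitzweck}; see also Fresse \cite[Section 12.2]{fresse} and, for simplicial operads, Cisinski and Moerdijk \cite[Section 8]{cm}. Muro \cite{muro} treats nonsymmetric operads. Batanin and Berger \cite{bb} treat algebras over tame polynomial monads, which include constant-free operads but not general ones. More recently, Batanin, De Leger and White \cite{bdw} and Carmona \cite[Section 4.3]{carmona} have proved left properness and relative left properness for further categories of operads and operadic algebras. These results give sufficient conditions, in the form of cofibrancy hypotheses or strong hypotheses on $\M$. On the other side, Pavlov and Scholbach \cite{ps} give a necessary and sufficient condition for rectification in terms of free algebras, and Rezk \cite[Section 8]{rezk} proves rectification for simplicial algebraic theories. To our knowledge, the equivalence of the two problems is new.

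Transferring structure by means of endomorphism operads of diagrams is an established technique; see Rezk \cite{rezk-thesis}, Berger and Moerdijk \cite[Theorem 3.5]{bm03}, Fresse \cite{fresse-props} and Muro \cite{muro-moduli}. Lemma \ref{transfer} is a relative form of it which needs no fibrancy assumption. The sufficiency half of Theorem \ref{proper} combines the filtration argument of \cite{hry} with the $h$-cofibrations of \cite{bb}, and its point is that the resulting conditions are also necessary.

\section{Colored Operads and Algebras}

In this section we fix notation and collect the facts about algebras that will be used.

\subsection{The Base Category}

Throughout, $(\M,\otimes,\I)$ is a closed symmetric monoidal category with a model structure satisfying the pushout-product axiom. The pushout-product of maps $i$ and $g$ is written $i\pp g$. We assume there is a cofibrant replacement $\widetilde\I\to\I$ such that $V\otimes\widetilde\I\to V$ is a weak equivalence for every $V$. This is automatic if $\I$ is cofibrant.

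We call $\M$ \textbf{strongly cofibrantly generated} if it has sets of generating cofibrations and generating acyclic cofibrations with small domains. Following \cite[Section 2.6]{hry}, $\M$ is \textbf{nice} if in addition all objects are cofibrant, weak equivalences are closed under filtered colimits, and $\M$ has a symmetric monoidal fibrant replacement functor and symmetric monoidal functorial path objects for fibrant objects.

We say that \textbf{coproducts reflect weak equivalences} if $g$ is a weak equivalence whenever some $g\amalg g'$ is one. This holds for simplicial sets. It holds for every pointed $\M$, since $g$ is then a retract of $g\amalg g'$.

\subsection{Operads and Their Algebras}

All operads are symmetric and colored, and may have operations of arity zero. The entry of an operad $A$ with inputs $\uc=(c_1,\dots,c_n)$ and output $d$ is written $A(\uc;d)$. Let $\Op$ be the category of operads in $\M$ with arbitrary sets of colors, and let $\OpC$ be the subcategory of $\fC$-colored operads and color-preserving maps. Both are cocomplete, and the inclusion preserves pushouts. The functor taking an operad to its set of colors preserves colimits, since it has a right adjoint given by operads with terminal entries. An operad is \textbf{$\Sigma$-cofibrant} if each $A(\uc;d)$ is projectively cofibrant for the action of the stabilizer of $\uc$ in $\Sigma_n$.

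A map of $A$-algebras is a weak equivalence or a fibration if it is one in each color. An algebra is \textbf{cofibrant} if maps out of it lift through acyclic fibrations. We use these terms whether or not $\Alg(A)$ is a model category, and we call $A$ \textbf{admissible} if it is. A map $f\colon A\to B$ in $\Op$ induces an adjunction
\[
f_!\colon\Alg(A)\rightleftarrows\Alg(B):f^*.
\]
The functor $f^*$ preserves weak equivalences and fibrations, so $f_!$ preserves cofibrant algebras.

Let $S=\{S_c\colon\mathcal D\to\M\}_{c\in\fC}$ be a family of diagrams of the same shape. Its \textbf{endomorphism operad} has entries
\[
\End(S)(\uc;d)=\int_{t\in\mathcal D}\Hom\bigl(S_{c_1}(t)\otimes\dots\otimes S_{c_n}(t),\,S_d(t)\bigr).
\]
A map $A\to\End(S)$ which is $\alpha$ on colors is the same as a lift of $\{S_{\alpha a}\}_a$ to a diagram of $A$-algebras. Consequently, for every pushout
\begin{equation}\label{pushout}
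\vcenter{\xymatrix{A\ar[r]^f\ar[d]_u&B\ar[d]^v\\ A'\ar[r]^{f'}&B'}}
\end{equation}
in $\Op$, restriction is an isomorphism of categories
\begin{equation}\label{glue}
\Alg(B')\cong\Alg(A')\times_{\Alg(A)}\Alg(B).
\end{equation}

Consider the free $A$-algebra on objects $K_j$ placed in colors $c_j$, where $j$ runs over a set $J$ and the $c_j$ need not be distinct. The functor $f_!$ takes it to the free $B$-algebra on the $K_j$ placed in the colors $fc_j$. So the unit of the adjunction at this algebra is, in color $d$, the map
\begin{equation}\label{free}
\coprod_{m} f(\uc^{\,m};d)\otimes_{\Sigma_m}\bigotimes_{j}K_j^{\otimes m_j}.
\end{equation}
Here $m$ runs over the finitely supported functions $J\to\mathbb N$, the profile $\uc^{\,m}$ contains $m_j$ copies of $c_j$ for each $j$, and $\Sigma_m=\prod_j\Sigma_{m_j}$.

\begin{lemma}\label{ff}
If $f$ is an isomorphism on every entry, then the unit $\id\to f^*f_!$ is an isomorphism.
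\end{lemma}

\begin{proof}
This holds on free algebras by \eqref{free}. Both functors preserve reflexive coequalizers, and every algebra is a reflexive coequalizer of free ones.
\end{proof}

\subsection{Cofibrations and Enveloping Operads}

A map $f$ in $\Op$ is a \textbf{local weak equivalence} if every $f(\uc;d)\colon A(\uc;d)\to B(f\uc;fd)$ is a weak equivalence. Local acyclic fibrations are defined in the same way. A \textbf{cofibration} is a map with the left lifting property against the local acyclic fibrations that are surjective on colors. These are the cofibrations of the Dwyer--Kan model structures \cite{caviglia,cm}. Lifting against maps of operads with terminal entries shows that cofibrations are injective on colors. A map in $\OpC$ is a cofibration if and only if it lifts against the local acyclic fibrations in $\OpC$, because any lifting problem can be pulled back to the colors $\fC$. Thus in $\OpC$ we recover the weak equivalences and cofibrations of \cite{hry}.

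The constants $P(\varnothing;-)$ of an operad $P$ form the initial $P$-algebra. The \textbf{enveloping operad} $A_X$ of an $A$-algebra $X$ is obtained from $A$ by adjoining $X$ as constants; see \cite[Section 4.1]{fresse} or \cite[Section 3.1]{carmona}. It has the same colors as $A$, and $A_X(\varnothing;-)=X$. A map $A_X\to P$ is the same as a map $g\colon A\to P$ together with a map of $A$-algebras $X\to g^*P(\varnothing;-)$. When $X$ is a cell complex, $A_X$ is the result of attaching the same cells to $A$ in arity zero.

\begin{lemma}\label{envelope}
If $X$ is a cofibrant $A$-algebra, then $A\to A_X$ is a cofibration. The cobase change of $f\colon A\to B$ along it is a map $f_X\colon A_X\to B_{f_!X}$ whose arity zero part is the unit $X\to f^*f_!X$.
\end{lemma}

\begin{proof}
Lifting $A\to A_X$ against a local acyclic fibration amounts to lifting a map out of $X$ through the induced acyclic fibration of algebras of constants. The operads $A_X\amalg_AB$ and $B_{f_!X}$ have the same universal property, and under this identification $f_X$ is the map classified by the unit.
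\end{proof}

\subsection{Flatness and Rectification}

\begin{definition}
An object $V\in\M$ is \textbf{flat} if, for every cofibration $i$,
\begin{itemize}
\item $i\otimes V$ is a cofibration, and
\item $i\pp q$ is a weak equivalence for every weak equivalence $q\colon Q\to V$ with $Q$ cofibrant.
\end{itemize}
\end{definition}

The reader interested only in nice categories may read ``cofibrant'' for ``flat''. The extra generality is needed for spectra.

\begin{lemma}\label{flat}
Cofibrant objects are flat. If $g_1,\dots,g_n$ are weak equivalences between flat objects and $i$ is a cofibration, then $i\pp(g_1\otimes\dots\otimes g_n)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Write $i\colon K\to L$, and let $V$ be cofibrant. Then $i\otimes V$ is a cofibration. The functor on $\M/V$ given by $U\mapsto(L\otimes U)\amalg_{K\otimes U}(K\otimes V)$ takes an acyclic cofibration $j$ to a pushout of $i\pp j$. By Ken Brown's Lemma it preserves weak equivalences between cofibrant objects. It takes $q\colon Q\to V$ to $i\pp q$, so $V$ is flat.

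Next consider maps $g\colon V\to V'$ and $g'\colon V'\to V''$, where $i\otimes V$ and $i\otimes V'$ are cofibrations and $i\pp g$ is a weak equivalence. Then $i\pp g$ is a weak equivalence between cofibrant objects of $(K\otimes V')/\M$. Its image $t$ under the left Quillen functor $(K\otimes V')/\M\to(K\otimes V'')/\M$ is therefore a weak equivalence. Since $i\pp(g'g)=(i\pp g')\,t$, the map $i\pp(g'g)$ is a weak equivalence if and only if $i\pp g'$ is.

Take $g'=g_k$ and let $g$ be a cofibrant replacement of its domain. We find that $i\pp g_k$ is a weak equivalence for every cofibration $i$. If $U$ is a tensor product of flat objects, then $i\pp(U\otimes g_k)\cong(i\otimes U)\pp g_k$ is therefore a weak equivalence. The map $g_1\otimes\dots\otimes g_n$ is a composite of maps of the form $U\otimes g_k$, so the previous paragraph finishes the proof.
\end{proof}

\begin{definition}
An operad $A$ is \textbf{flat} if:
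\begin{enumerate}
\item every $A$-algebra receives an acyclic fibration from a cofibrant one;
\item every map of $A$-algebras with cofibrant domain factors as a weak equivalence to a cofibrant algebra followed by a fibration;
\item cofibrant $A$-algebras are flat in each color.
\end{enumerate}
A map of operads $f\colon A\to B$ is \textbf{rectifying} if the unit $X\to f^*f_!X$ is a weak equivalence for every cofibrant $A$-algebra $X$.
\end{definition}

Conditions (1) and (2) hold when $\Alg(A)$ is a model category or a semi-model category. Rectifying maps are closed under composition. If $f$ is a map in $\OpC$ between admissible operads, then $f^*$ preserves and reflects weak equivalences, so $f$ is rectifying if and only if $(f_!,f^*)$ is a Quillen equivalence \cite[Corollary 1.3.16]{hovey}.

We will use the following known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
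\item If $\M$ is nice, then every operad is admissible.
\item Let $\M$ be strongly cofibrantly generated with cofibrant unit. The algebras over a $\Sigma$-cofibrant operad form a semi-model category in which cofibrant algebras are cofibrant in each color. A color-preserving weak equivalence between $\Sigma$-cofibrant operads induces a Quillen equivalence.
\end{enumerate}
\end{theorem}

For (1) see \cite[Section 2.6]{hry}, which is based on \cite[Theorem 2.1]{bm07}. For (2) see \cite{spitzweck} and \cite[Sections 12.3 and 12.5]{fresse}; colored versions are in \cite[Theorems A.8 and A.9]{grso} and \cite[Section 6.3]{wy}.

\begin{corollary}\label{sigma}
If $\M$ is nice, then every operad is flat. If $\M$ is strongly cofibrantly generated with cofibrant unit, then $\Sigma$-cofibrant operads are flat, and every local weak equivalence between them is rectifying.
\end{corollary}

\begin{proof}
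Only the last claim needs an argument. Factor $f$ as $A\to f^*B\to B$, where $f^*B$ has the colors of $A$ and the entries $B(f\uc;fd)$. The stabilizer of $\uc$ is a subgroup of that of $f\uc$, so $f^*B$ is $\Sigma$-cofibrant. The first map is rectifying by Theorem \ref{known}(2), and the second by Lemma \ref{ff}.
\end{proof}

\section{Cobase Change of Operads with Varying Colors}

In this section we characterize the following class of maps.

\begin{definition}
A map $f\colon A\to B$ of operads is \textbf{persistent} if, in every pushout \eqref{pushout} in which $u$ is a cofibration, $f'$ is a local weak equivalence.
\end{definition}

Taking $u=\id$ shows that a persistent map is a local weak equivalence.

\subsection{Transfer Squares}

\begin{definition}
A \textbf{transfer square} is a commutative square
\[
\xymatrix{W\ar[r]^g\ar[d]_p&Y\ar[d]^r\\ X\ar[r]^h&Z}
\]
in $\M$ such that $W$ and $Y$ are flat, $g$ is a weak equivalence, $p$ is an acyclic fibration, and both $r$ and $(p,g)\colon W\to X\times_ZY$ are fibrations.
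\end{definition}

\begin{remark}\label{build}
Suppose given weak equivalences $q\colon Q\to X$ and $k\colon Q\to Y$ and a fibration $r\colon Y\to Z$ with $hq=rk$. Factor $(q,k)$ as a weak equivalence $Q\to W$ followed by a fibration $(p,g)\colon W\to X\times_ZY$. Then $p$ is a fibration, and $p$ and $g$ are weak equivalences. So we obtain a transfer square as soon as $W$ and $Y$ are flat. In particular every map $h$ in $\M$ is the bottom row of a transfer square, since $Q$, $Y$ and $W$ can be chosen cofibrant.
\end{remark}

\begin{lemma}\label{transfer}
Let $S$ be a $\fC$-indexed family of transfer squares, and let $h$ be the family of their bottom rows. Then the restriction $\End(S)\to\End(h)$ is a local acyclic fibration.
\end{lemma}

\begin{proof}
Fix a profile $(\uc;d)$. Write $W_*=W_{c_1}\otimes\dots\otimes W_{c_n}$, and likewise for the other objects and maps. A map $L\to\End(S)(\uc;d)$ consists of maps
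\[
w\colon L\otimes W_*\to W_d,\quad x\colon L\otimes X_*\to X_d,\quad
y\colon L\otimes Y_*\to Y_d,\quad z\colon L\otimes Z_*\to Z_d
\]
which commute with the four sides of the square. Let $i\colon K\to L$ be a cofibration. In a lifting problem we are given compatible maps $x$ and $z$ over $L$, and maps $w_K$ and $y_K$ over $K$ which complete their restrictions to such a quadruple. Put $\bar x=x(L\otimes p_*)$ and $\bar z=z(L\otimes r_*)$. We must extend $w_K$ and $y_K$ to maps $w$ and $y$ with
\begin{equation}\label{want}
p_dw=\bar x,\qquad r_dy=\bar z,\qquad g_dw=y(L\otimes g_*).
\end{equation}

Since $i\otimes W_*$ is a cofibration and $p_d$ is an acyclic fibration, $w_K$ extends to a map $w'\colon L\otimes W_*\to W_d$ with $p_dw'=\bar x$. Consider
\[
e=i\pp g_*\colon P=(L\otimes W_*)\amalg_{K\otimes W_*}(K\otimes Y_*)\longrightarrow L\otimes Y_*
\]
and $\varphi=(g_dw',y_K)\colon P\to Y_d$. We have $r_dg_dw'=h_d\bar x=\bar z(L\otimes g_*)$ and $r_dy_K=\bar z(i\otimes Y_*)$, so $r_d\varphi=\bar ze$. Hence $e$ and $\varphi$ are maps in the model category $\mathcal E$ of objects under $K\otimes Y_*$ and over $Z_d$. In $\mathcal E$ the objects $P$ and $L\otimes Y_*$ are cofibrant and $Y_d$ is fibrant, and $e$ is a weak equivalence by Lemma \ref{flat}. Therefore there is a map $y\colon L\otimes Y_*\to Y_d$ in $\mathcal E$ such that $ye$ is right homotopic to $\varphi$ in $\mathcal E$. This map extends $y_K$ and satisfies $r_dy=\bar z$.

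It remains to correct $w'$. Restricting the homotopy to $L\otimes W_*$ shows that $g_dw'$ and $y(L\otimes g_*)$ are right homotopic in the model category $\mathcal E'$ of objects under $K\otimes W_*$ and over $Z_d$. Their domain is cofibrant and their codomain is fibrant in $\mathcal E'$, so they are left homotopic. Choose a cylinder
\[
\iota_0,\iota_1\colon L\otimes W_*\to C,\qquad\sigma\colon C\to L\otimes W_*
\]
and a homotopy $H\colon C\to Y_d$ in $\mathcal E'$ with $H\iota_0=g_dw'$ and $H\iota_1=y(L\otimes g_*)$. Since $H$ lies over $Z_d$, we obtain a commutative square
\[
\xymatrix@C+20pt{L\otimes W_*\ar[r]^-{w'}\ar[d]_{\iota_0}&W_d\ar[d]^{(p_d,g_d)}\\
C\ar[r]_-{(\bar x\sigma,H)}\ar@{.>}[ur]^{\widetilde H}&X_d\times_{Z_d}Y_d.}
\]
The lift $\widetilde H$ exists because $\iota_0$ is an acyclic cofibration. Set $w=\widetilde H\iota_1$. Then \eqref{want} holds, and $w$ extends $w_K$ because $\iota_0$ and $\iota_1$ agree on $K\otimes W_*$.
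\end{proof}

The next proposition is the main step. It makes no assumption on the operads $A'$ and $B'$, which need not be admissible.

\begin{proposition}\label{cobase}
In the pushout \eqref{pushout}, suppose that $A$ and $B$ are flat, $f$ is rectifying, and $u$ is a cofibration. Then $f'$ is rectifying.
\end{proposition}

\begin{proof}
Let $X$ be a cofibrant $A'$-algebra, let $Z=f'_!X$, and let $\eta\colon X\to f'^*Z$ be the unit. We will exhibit $\eta$ as a retract of a weak equivalence.

Choose an acyclic fibration $q\colon Q\to u^*X$ from a cofibrant $A$-algebra. The composite $Q\to u^*X\to u^*f'^*Z=f^*v^*Z$ has an adjoint $f_!Q\to v^*Z$. Factor this adjoint as a weak equivalence $f_!Q\to Y$ to a cofibrant $B$-algebra followed by a fibration $r\colon Y\to v^*Z$. Since $f$ is rectifying, the composite
\[
k\colon Q\longrightarrow f^*f_!Q\longrightarrow f^*Y
\]
is a weak equivalence. Perform the factorization of Remark \ref{build} in $\Alg(A)$, with $W$ cofibrant. This gives a square of $A$-algebras
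\begin{equation}\label{square}
\vcenter{\xymatrix{W\ar[r]\ar[d]&f^*Y\ar[d]^{f^*r}\\ u^*X\ar[r]^-{u^*\eta}&u^*f'^*Z,}}
\end{equation}
which is a transfer square in each color because $A$ and $B$ are flat.

Recall that $u$ is injective on colors. For each color $c$ of $A'$ outside its image, choose any transfer square with bottom row $\eta_c$. Together with \eqref{square}, these form a family $S$ of transfer squares indexed by the colors of $A'$, with bottom row $\eta$. The algebra structures give a commutative square of operads
\[
\xymatrix{A\ar[r]\ar[d]_u&\End(S)\ar[d]\\ A'\ar[r]\ar@{.>}[ur]&\End(\eta).}
\]
The right map is the identity on colors, so a lift exists by Lemma \ref{transfer}. The lift makes $S$ a square of $A'$-algebras
\[
\xymatrix{W'\ar[r]^g\ar[d]_p&Y'\ar[d]^{r'}\\ X\ar[r]^-\eta&f'^*Z}
\]
whose restriction along $u$ is \eqref{square}. In particular $u^*Y'=f^*Y$ and $u^*r'=f^*r$. By \eqref{glue}, there is a map of $B'$-algebras $\rho\colon\overline Y\to Z$ with $f'^*\overline Y=Y'$ and $f'^*\rho=r'$.

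Since $X$ is cofibrant, the acyclic fibration $p$ has a section $s$. Then $a=gs\colon X\to f'^*\overline Y$ is a weak equivalence, and $(f'^*\rho)a=\eta$. Let $b\colon Z\to\overline Y$ be the adjoint of $a$, so that $(f'^*b)\eta=a$. The map $\rho b$ is adjoint to $\eta$, and so it is the identity of $Z$. Thus $\eta$ is a retract of $a$.
\end{proof}

\subsection{Recovering the Entries}

To pass from algebras back to operads, we must isolate one summand of \eqref{free}. When coproducts do not reflect weak equivalences, we do this with a grading. In this subsection $\I$ is cofibrant.

For $n\ge0$, let $\M_n$ be the category of families $V=(V_T)$ of objects of $\M$ indexed by the subsets $T\subseteq\{1,\dots,n\}$. Give it the product model structure and the tensor product
\[
(V\otimes V')_T=\coprod_{U\subseteq T}V_U\otimes V'_{T\setminus U}.
\]
This is a closed symmetric monoidal model category with cofibrant unit, and it is strongly cofibrantly generated if $\M$ is. The inclusion $\M\to\M_n$ in degree $\varnothing$ is a strong symmetric monoidal left Quillen functor, with right adjoint $V\mapsto V_\varnothing$. We use it to regard operads in $\M$ as operads in $\M_n$. By adjunction, this preserves pushouts, cofibrations and $\Sigma$-cofibrancy.

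An $A$-algebra in $\M_n$ is the same as an algebra in $\M$ over an operad $A^{[n]}$ whose colors are the pairs $(c,T)$. The entry of $A^{[n]}$ at $((c_1,T_1),\dots,(c_k,T_k);(d,T))$ is $A(\uc;d)$ if $T$ is the disjoint union of the $T_i$, and is the initial object otherwise. In particular, if $\M$ is nice then every operad in $\M$ is flat in $\M_n$.

\begin{lemma}\label{graded}
Suppose that, for every $n$, the map $f\colon A\to B$ is a rectifying map between flat operads when regarded in $\M_n$. Then $f$ is persistent.
\end{lemma}

\begin{proof}
Let $f'\colon A'\to B'$ be a cobase change of $f$ along a cofibration, and let $(c_1,\dots,c_n;d)$ be a profile of $A'$. By Proposition \ref{cobase}, $f'$ is rectifying in $\M_n$. Let $K_j$ be $\I$ concentrated in degree $\{j\}$. The free $A'$-algebra on the $K_j$, placed in the colors $c_j$, is cofibrant. By \eqref{free}, its unit in color $d$ and degree $\{1,\dots,n\}$ is $f'(c_1,\dots,c_n;d)$.
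\end{proof}

\begin{lemma}\label{constants}
Suppose that $\M$ is nice and that $f_U\colon A_U\to B_{f_!U}$ is a local weak equivalence for every cofibrant $A$-algebra $U$. Then $f$ is rectifying in $\M_n$ for every $n$.
\end{lemma}

\begin{proof}
For any operad $P$, let $j\colon P^+\to P^{[n]}$ be the inclusion of the full suboperad on the colors $(c,T)$ with $T\ne\varnothing$. An entry of $P^+$ with a repeated input color is initial, and the other profiles have trivial stabilizers. So $P^+$ is $\Sigma$-cofibrant.

The functor $V\mapsto V_\varnothing$, from $P$-algebras in $\M_n$ to $P$-algebras in $\M$, has a right adjoint which puts terminal objects in all nonempty degrees. It follows that this functor preserves cofibrant algebras, and that $(j_!E)_\varnothing$ is the initial $P$-algebra for every $P^+$-algebra $E$. Also $j^*j_!\cong\id$ by Lemma \ref{ff}. Hence the counit $j_!j^*V\to V$ is an isomorphism whenever $V_\varnothing$ is the initial $P$-algebra.

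Now let $X$ be a cofibrant $A$-algebra in $\M_n$. Then $U=X_\varnothing$ is cofibrant, so
\[
g=f_U\colon P=A_U\longrightarrow R=B_{f_!U}
\]
is a local weak equivalence. By the universal property of enveloping operads, a $P$-algebra in $\M_n$ is an $A$-algebra $V$ with a map $U\to V_\varnothing$, and an $R$-algebra is a $B$-algebra $V$ with a map $U\to f^*V_\varnothing$. Regard $X$ as a $P$-algebra by means of $\id_U$. These descriptions show that $g_!X=f_!X$, and that the units of $f$ and $g$ at $X$ agree. Moreover $X_\varnothing$ is the initial $P$-algebra, so $X\cong j_!E$ with $E=j^*X$.

We claim that $E$ is cofibrant. Choose an acyclic fibration $E'\to E$ with $E'$ cofibrant. Then $j_!E'\to X$ is an acyclic fibration which is an isomorphism in degree $\varnothing$. It has a section as a map of $A$-algebras. In degree $\varnothing$ the section is the inverse isomorphism, so it is a map of $P$-algebras. Thus $E$ is a retract of $E'$.

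Finally, $g_!X\cong j_!g^+_!E$, where $g^+\colon P^+\to R^+$ is induced by $g$. In degree $\varnothing$, the unit at $X$ is therefore the arity zero part of $g$, which is a weak equivalence. In the other degrees it is the unit of $g^+$ at $E$. This is a weak equivalence by Corollary \ref{sigma}, since $g^+$ is a local weak equivalence between $\Sigma$-cofibrant operads.
\end{proof}

\subsection{The Characterization}

\begin{theorem}\label{main}
For a map of operads $f\colon A\to B$, each of the following conditions implies the next.
\begin{enumerate}
\item The map $f$ is persistent.
\item Every cobase change of $f$ along a color-preserving cofibration is a local weak equivalence.
\item For every cofibrant $A$-algebra $X$, the map $A_X\to B_{f_!X}$ is a local weak equivalence.
\item The map $f$ is rectifying.
\end{enumerate}
If $\M$ is nice, then (1), (2) and (3) are equivalent. If coproducts in $\M$ reflect weak equivalences and $A$ and $B$ are flat, then all four conditions are equivalent. Flatness is automatic when $\M$ is nice.
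\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3)$\Rightarrow$(4) follow from Lemma \ref{envelope}. If $\M$ is nice, then Lemmas \ref{graded} and \ref{constants} give (3)$\Rightarrow$(1), and all operads are flat by Corollary \ref{sigma}.

Suppose that coproducts reflect weak equivalences and that $f$ is a rectifying map between flat operads. Let $f'$ be a cobase change of $f$ along a cofibration, and let $(c_1,\dots,c_n;d)$ be a profile of its domain. By Proposition \ref{cobase}, $f'$ is rectifying. So the map \eqref{free} for $f'$, with $K_1=\dots=K_n=\widetilde\I$, is a weak equivalence. Its summand for $m=(1,\dots,1)$ is $f'(\uc;d)\otimes\widetilde\I^{\otimes n}$, which is then a weak equivalence as well. By the choice of $\widetilde\I$, so is $f'(\uc;d)$.
\end{proof}

\begin{remark}
A \textbf{Dwyer--Kan equivalence} is a local weak equivalence which is essentially surjective on the homotopy categories of unary operations. Essential surjectivity passes from $f$ to $f'$ in any pushout \eqref{pushout}, since each color of $B'$ comes from $A'$ or from $B$. So Theorem \ref{main} also characterizes the Dwyer--Kan equivalences that remain so after every pushout along a cofibration.
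\end{remark}

The theorem of \cite{hry} is the case of the next corollary in which $\M$ is nice and the colors are fixed.

\begin{corollary}
If $\M$ is strongly cofibrantly generated with cofibrant unit, then every local weak equivalence between $\Sigma$-cofibrant operads is persistent.
\end{corollary}

\begin{proof}
Apply Corollary \ref{sigma} in each $\M_n$, and then Lemma \ref{graded}.
\end{proof}

We say that $\OpC$ is \textbf{left proper relative to} a class of operads if pushouts along its cofibrations preserve all weak equivalences between members of the class.

\begin{corollary}\label{largest}
Suppose that $\M$ is nice and that coproducts reflect weak equivalences.
\begin{enumerate}
\item A weak equivalence in $\OpC$ is preserved by all pushouts along cofibrations if and only if it induces a Quillen equivalence on algebras.
\item Let $\mathcal K$ be the class of operads $B$ admitting an acyclic fibration $QB\to B$ in $\OpC$, with $QB$ cofibrant, which induces a Quillen equivalence. Then $\mathcal K$ is the largest class containing the cofibrant operads relative to which $\OpC$ is left proper.
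\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) is contained in Theorem \ref{main}. It shows that any class with the two properties in (2) lies in $\mathcal K$. Clearly $\mathcal K$ contains the cofibrant operads. A weak equivalence $f\colon A\to B$ between members of $\mathcal K$ lifts to a weak equivalence $QA\to QB$. In any model category, a weak equivalence between cofibrant objects is preserved by pushouts along cofibrations, so this lift induces a Quillen equivalence by (1). By two-out-of-three for Quillen equivalences, so does $f$, and (1) applies again.
\end{proof}

Here is an application to a base category which is not nice.

\begin{corollary}
Let $\M$ be symmetric spectra with the positive $S$ (or positive flat) stable model structure. Every weak equivalence between one-colored operads with $S$-cofibrant entries is persistent.
\end{corollary}

\begin{proof}
The category is pointed, and our assumption on the unit follows from \cite[Theorem 5.3.7]{hss} and Ken Brown's Lemma. The cofibrations of $\M$ are the $S$-cofibrations that are isomorphisms in level zero, so smashing with an $S$-cofibrant spectrum preserves them. Lemma \ref{flat}, applied in the $S$ model structure, now shows that $S$-cofibrant spectra are flat in $\M$. By \cite[Theorems 1.4 and 1.5]{pereira}, all one-colored operads are admissible, all weak equivalences between them induce Quillen equivalences, and cofibrant algebras over an operad with $S$-cofibrant entries are $S$-cofibrant. So Theorem \ref{main} applies.
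\end{proof}

In particular, the map in Dwyer's example becomes persistent on passing to suspension spectra.

\section{Strict Orbits Are the Obstruction to Left Properness}

\subsection{Simplicial Operads}

Let $\M$ be simplicial sets with the Kan model structure. Given a profile $\uc$ of length $k$, partition $\{1,\dots,k\}$ into blocks on each of which $\uc$ is constant. The permutations preserving every block form a \textbf{Young subgroup} of the stabilizer of $\uc$. The trivial group and the whole stabilizer are examples.

\begin{theorem}\label{young}
A map $f\colon A\to B$ of simplicial operads is persistent if and only if
\[
A(\uc;d)/H\longrightarrow B(f\uc;fd)/H
\]
is a weak equivalence for every profile $(\uc;d)$ of $A$ and every Young subgroup $H$ of the stabilizer of $\uc$.
\end{theorem}

\begin{proof}
Up to reordering inputs, these maps are exactly the summands of the maps \eqref{free} in which every $K_j$ is a point. So the condition says that the unit is a weak equivalence at each free algebra with discrete generators. By Theorem \ref{main}, it suffices to show that this implies that $f$ is rectifying. This step is known (compare \cite[Section 8]{rezk} and \cite{ps}), and we include the short argument.

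The unit at the free algebra on a colored simplicial set $K$ is the diagonal of the units at the free algebras on the colored sets $K_q$. So it is a weak equivalence for every $K$. Now let $X$ be a cofibrant algebra. Passing to retracts, we may assume that $X$ is a cell complex. Free algebras, colimits of algebras and $f_!$ are all computed in each simplicial degree, so each $X_q$ is a free $A_q$-algebra.

Let $F_\bullet X\to X$ be the bar resolution, in which $F_kX$ is obtained by applying the free algebra functor $k+1$ times. Since $X_q$ is free, $(F_\bullet X)_q\to X_q$ has an extra degeneracy consisting of algebra maps. Hence both horizontal maps in
\[
\xymatrix{\operatorname{diag}F_\bullet X\ar[r]\ar[d]&X\ar[d]\\
\operatorname{diag}f^*f_!F_\bullet X\ar[r]&f^*f_!X}
\]
are weak equivalences. The left map is a weak equivalence because each $F_kX$ is free, and so the right map is one too.
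\end{proof}

\begin{example}
Let $N$ be a weakly contractible simplicial monoid, and let $A$ be the operad for commutative monoids with an action of $N$, so that $A(k)=N^k$. The orbit spaces in Theorem \ref{young} are products of symmetric powers of $N$, which are weakly contractible. So the map from $A$ to the commutative operad is persistent, although neither operad is $\Sigma$-cofibrant.
\end{example}

\begin{corollary}
Let $f\colon A\to B$ be a weak equivalence of $\fC$-colored simplicial operads, with $A$ $\Sigma$-cofibrant. Then $f$ is persistent if and only if $B$ is $\Sigma$-cofibrant. Consequently, for simplicial sets the class $\mathcal K$ of Corollary \ref{largest} consists exactly of the $\Sigma$-cofibrant operads.
\end{corollary}

\begin{proof}
We have seen that the condition is sufficient. Suppose that $f$ is persistent. Let $G$ be the stabilizer of a profile $\uc$, and let $V=B(\uc;d)$. The group $G$ acts freely on $A(\uc;d)$, and $f(\uc;d)$ induces weak equivalences on both homotopy orbits and strict orbits. So $EG\times_GV\to V/G$ is a weak equivalence.

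Suppose that $H\le G$ fixes a vertex of $V$. This vertex determines a map $EG/H\to EG\times_GV$. Its composite to $V/G$ is constant, so it is trivial on fundamental groups. But its composite to $BG$ induces the inclusion $H\to G$ on fundamental groups. Thus $H$ is trivial, and $G$ acts freely on $V$. The last claim follows because cofibrant operads are $\Sigma$-cofibrant \cite[Section 2.6]{hry}.
\end{proof}

\subsection{When Operads Are Left Proper}

A map $K\to L$ in $\M$ is an \textbf{$h$-cofibration} if the cobase change functor $K/\M\to L/\M$ preserves weak equivalences \cite[Definition 1.1]{bb}. In the next theorem, left properness of $\OpC$ means that its weak equivalences are preserved by pushouts along its cofibrations, whether or not they belong to a model structure.

\begin{theorem}\label{proper}
Suppose that $\M$ is strongly cofibrantly generated with cofibrant unit, and that weak equivalences are closed under filtered colimits. Then $\OpC$ is left proper for every $\fC$ if and only if the following conditions hold.
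\begin{enumerate}[(a)]
\item The map $V\otimes i$ is an $h$-cofibration for every object $V$ and cofibration $i$.
\item The functor $V\otimes-$ preserves weak equivalences for every $V$.
\item For every finite group $G$, the functor $(-)/G\colon\M^G\to\M$ preserves underlying weak equivalences.
\end{enumerate}
If every object of $\M$ is cofibrant, then (a) and (b) are automatic.
\end{theorem}

\begin{proof}
The last sentence is standard \cite[Section 1]{bb}. Note that (a) with $V=\I$ says that $\M$ is left proper. With $i\colon\varnothing\to\I$, it shows that weak equivalences are closed under finite coproducts, and hence under all coproducts.

For necessity we use three colors $a,b,c$. We describe an operad by listing its entries other than the identities and the initial ones.

For (a), take a cofibration $i\colon K\to L$ and a map $V\otimes K\to U$. Set $A(\varnothing;a)=K$, $A(a;b)=V$ and $A(\varnothing;b)=U$. After attaching $i$ in the profile $(\varnothing;a)$, the entry at $(\varnothing;b)$ is $(V\otimes L)\amalg_{V\otimes K}U$. Left properness implies that this construction preserves weak equivalences in $U$.

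For (b), set $A(\varnothing;a)=U$ and $A(b;c)=V$, and adjoin a free operation of profile $(a;b)$. The entry at $(\varnothing;c)$ becomes $V\otimes U$.

For (c), embed $G$ in some $\Sigma_n$. Induction from $G$ to $\Sigma_n$ preserves weak equivalences and orbits, so we may assume $G=\Sigma_n$. Given $V\in\M^{\Sigma_n}$, set $A(a,\dots,a;b)=V$ and adjoin a free constant of color $a$, as in Dwyer's example. The entry at $(\varnothing;b)$ becomes $V/\Sigma_n$.

Conversely, assume (a), (b) and (c). If a $G$-map $P\to R$ is an $h$-cofibration in $\M$, then so is $P/G\to R/G$. This follows from (c), since
\[
(R/G)\amalg_{P/G}U\cong(R\amalg_PU)/G
\]
when $G$ acts trivially on $U$. Coproducts of $h$-cofibrations are $h$-cofibrations: finite ones are composites of cobase changes, and the general case follows by filtered colimits.

Let $f\colon A\to B$ be a weak equivalence in $\OpC$. By retracts and transfinite induction, it suffices to treat a cofibration $A\to A'$ that attaches one cofibration $i$ of $\M$ in one profile. We use the tree filtration of \cite[Lemma 3.1.6]{hry}. It writes each entry of $A\to A'$ as a countable composite whose $k$-th map is a pushout of a coproduct of maps
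\[
\bigl(V(A)\otimes i^{\pp k}\bigr)/G.
\]
Here $G$ is a finite group and $V(A)$ is a finite coproduct of finite tensor products of entries of $A$. The indexing is independent of $A$, and the filtration is natural in $A$. These maps are $h$-cofibrations by (a) and the previous paragraph. By (b) and (c), $f$ induces weak equivalences on their domains and codomains. In a left proper model category, pushouts along $h$-cofibrations are invariant under weak equivalences of spans \cite[Proposition 1.8]{bb}. So $f$ induces a weak equivalence at each stage of the filtration, and hence on the colimit.
\end{proof}

\begin{example}
Give simplicial sets Bousfield's model structure for rational homology \cite{bousfield}. All objects are cofibrant, and (c) holds because $H_*(V/G;\mathbb Q)\cong H_*(V;\mathbb Q)_G$. So colored operads in this category are left proper, although they are not all $\Sigma$-cofibrant.
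\end{example}

\section{Rectification Alone Does Not Always Suffice}\label{sec:counter}

One might hope that every rectifying weak equivalence is persistent, at least when all entries are cofibrant. We close with two counter-examples, one for each hypothesis used in the implication (4)$\Rightarrow$(1) of Theorem \ref{main}.

\begin{example}[Flatness Is Needed]
Let $\M$ be simplicial abelian groups. Coproducts reflect weak equivalences, and all operads are admissible \cite[Theorem 2.1]{bm07}. Let $V$ correspond under the Dold--Kan equivalence to the acyclic complex of $\Z[\Sigma_2]$-modules
\[
\Z\xrightarrow{\,1+\tau\,}\Z[\Sigma_2]\longrightarrow\Z^{\mathrm{sgn}}
\]
in degrees $2,1,0$, where $\tau$ is the transposition. Then $V$ is cofibrant in $\M$. Its orbits $D=V/\Sigma_2$ correspond to the acyclic complex $C=(\Z\xrightarrow{2}\Z\to\Z/2)$.

Let $A$ be the initial operad with colors $a,b,c$, and let $B$ have the single additional entry $B(a,a;b)=V$. Then $f\colon A\to B$ is a weak equivalence between operads with cofibrant entries. A cofibrant $A$-algebra is a triple $X$ of degreewise free simplicial abelian groups, and the unit at $X$ adds the summand $V\otimes_{\Sigma_2}X_a^{\otimes2}$ in color $b$. For a free abelian group $F$, the object $V\otimes_{\Sigma_2}F^{\otimes2}$ is a sum of copies of $V$ and $D$. Taking diagonals shows that the added summand is acyclic, so $f$ is rectifying.

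Now adjoin a free constant of color $a$ and a free operation of profile $(b,b;c)$. The entry of $f'$ at $(\varnothing;c)$ is $0\to D\otimes D$. The quotient of $C\otimes C$ by $C\otimes\Z/2$ is acyclic, so the Eilenberg--Zilber theorem gives
\[
\pi_2(D\otimes D)\cong H_2(C\otimes\Z/2)\cong\Z/2.
\]
Hence $f$ is not persistent.
\end{example}

\begin{example}[The Condition on Coproducts Is Needed]
Let $G$ have order two, and let $\M$ be the Cartesian category of $G$-sets. Call $X\to Y$ a cofibration if it is injective, and a weak equivalence if there exists some $G$-map $Y\to X$. Call it a fibration if, for each $H\le G$, either $X^H$ is empty or $X^H\to Y^H$ is surjective. The cofibrations are generated by the maps $\varnothing\to G/H$, and the acyclic cofibrations by the inclusions $G/H\to G/H\amalg G/H$. The acyclic fibrations are the maps that are surjective on all fixed point sets. It follows that this is a model structure, and the pushout-product axiom is immediate on the generators. All objects are fibrant and cofibrant, $X\times X$ is a path object for $X$, and weak equivalences are closed under filtered colimits. So $\M$ is nice.

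Identify $\Sigma_2$ with $G$. Let $V=G\times\Sigma_2$ and $V'=G$, with both groups acting by translation. Multiplication $V\to V'$ is a $\Sigma_2$-equivariant weak equivalence. On $\Sigma_2$-orbits it induces $G\to *$, which is not a weak equivalence.

Let $A$ have colors $a,b,c$. Apart from the identities, and up to permuting inputs, let its only nonempty entries be $A(a,a,b;c)=V$ and $A(\varnothing;c)=*$. Define $B$ in the same way from $V'$, and let $f\colon A\to B$ be the induced weak equivalence. The unit at any algebra is an isomorphism in colors $a$ and $b$. In color $c$ it is a map between $G$-sets with fixed points, and hence a weak equivalence. So $f$ is rectifying. After adjoining a free constant of color $a$, however, the entry of $f'$ at $(b;c)$ is $V/\Sigma_2\to V'/\Sigma_2$. Hence $f$ is not persistent.
\end{example}

\end{document}
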